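\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\os}{\bar{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Krylov's estimate in Peng's theorem]
{A short proof of Krylov's estimate in Peng's central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov's bound on the error in Peng's central limit theorem, which
allows the lower variance to vanish, is derived from Taylor's formula
by smoothing in the space variable alone. The proof needs no
differential equation, no regularity in time, and no continuous-time
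Bellman principle. The constant is explicit.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Consider a nonempty family $\Theta$ of real random variables with mean
zero, not necessarily on a common probability space, and a number
$\beta\in(0,1]$ for which
$$
M_{\beta}:=\sup_{\xi\in\Theta}E|\xi|^{2+\beta}<\infty .
$$
Write $\us$ and $\os$ for the infimum and the supremum of
$(E\xi^{2})^{1/2}$ over $\Theta$. It may happen that $\us=0$. Jensen's
inequality gives $\os^{2+\beta}\leq M_{\beta}$.

Let $H$ be the set of functions $f:\bR\to\bR$, bounded or not, with
$$
|f(x)-f(y)|\leq|x-y|^{\beta},\qquad x,y\in\bR .
$$
Two value functions are attached to a given $\phi\in H$. The discrete
one is determined by $v_{n}(1,\cdot)=\phi$ and
$$
v_{n}(k/n,x)=\sup_{\xi\in\Theta}Ev_{n}\big((k+1)/n,x+\xi/\sqrt n\big),
\qquad k=0,\dots,n-1 .
$$
The continuous one is
$$
v(t,x)=\sup_{\sigma\in\Sigma}
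E\phi\Big(x+\int_{t}^{1}\sigma_{s}\,dw_{s}\Big).
$$
Here $w$ is a real Wiener process relative to a complete filtration
$(\cF_{t})_{t\geq0}$, and $\Sigma$ consists of the progressively
measurable processes $(\sigma_{s})_{s\in[0,1]}$ with values in
$[\us,\os]$.

Our purpose is to give a simple proof of the following form of
N.V.~Krylov's estimate \cite[Theorem 1.1]{Kr20}.

\begin{theorem}\label{main}
For every $n\geq1$,
$$
|v(0,0)-v_{n}(0,0)|\leq
6M_{\beta}^{\beta/(2+\beta)}\,n^{-\beta^{2}/(4+2\beta)} .
$$
\end{theorem}

\begin{remark}
The convergence $v_{n}(0,0)\to v(0,0)$ is due to S.~Peng \cite{Pe08}.
For $\us>0$, Y.~Song \cite{So20} found a rate. For bounded Lipschitz
$\phi$ and finite third moments he recently improved it to
$(1+\log n)/\sqrt n$, see \cite{So26}. Both of his results depend on the
regularity of solutions of a uniformly parabolic equation.

Krylov \cite{Kr20} proved Theorem \ref{main} with an unspecified
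constant $N(\os,M_{\beta},\beta)$. He starts from Bellman's principle,
shows that $v$ and $v_{n}$ are H\"older continuous in time, mollifies
each of them in $(t,x)$, and obtains the two halves of the estimate by
separate arguments involving the limit equation. Space-time
mollification also underlies the extensions, with explicit constants, by
S.~Huang and G.~Liang \cite{HL} and by J.~Blessing, L.~Jiang, M.~Kupper,
and G.~Liang \cite{BJKL}.

We compare only discrete recursions with the same step, so that no time
derivative appears. A single one-sided estimate, Lemma \ref{compare},
shows that little changes when $\Theta$ is enlarged to include all
centered laws with the same variance bounds and a comparable moment
bound. About $v$ we need only that it lies between the enlarged
recursion and a Gaussian one.

Several ingredients are borrowed. That averaging translates of a
supersolution gives a supersolution is Krylov's idea \cite{Kr97,Kr20};
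below it is the inequality $QJ\leq JQ$. Matching two moments and adding
up one-step errors is Lindeberg's method, in the operator form of
Trotter \cite{Tr}. Piecewise constant controls were studied in
\cite{Kr99}, and discrete martingale laws with constrained conditional
variances in \cite{DNS}. For a different question, the effect of
sampling the noise, A.~Javeed and J.~Milz \cite{JM} also compare two
discrete value functions by means of spatial shifts and mollification.
\end{remark}

Sections \ref{aux} and \ref{proof} contain the whole proof of Theorem
\ref{main}. Section \ref{better} is a supplement, in which the second
theorem of \cite{Kr20} is recovered as well.

\section{Auxiliary estimates}\label{aux}

If $M_{\beta}=0$, then $v(0,0)=v_{n}(0,0)=\phi(0)$. So we assume that
$M_{\beta}>0$, fix $n$, and define $\eps>0$ by
\begin{equation}\label{eps}
\eps^{2+\beta}=3M_{\beta}\,n^{-\beta/2}.
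\end{equation}
Call a random variable $\xi$, or its law, {\em admissible\/} if
\begin{equation}\label{adm}
E\xi=0,\qquad \us^{2}\leq E\xi^{2}\leq\os^{2},\qquad
E|\xi|^{2+\beta}\leq3M_{\beta}.
\end{equation}
The last condition holds whenever $E\xi^{4}\leq3\os^{4}$, because then
\begin{equation}\label{four}
E|\xi|^{2+\beta}\leq(3\os^{4})^{(2+\beta)/4}
\leq3\os^{2+\beta}\leq3M_{\beta}.
\end{equation}
Thus, with $Z$ standard normal, $\us Z$ and $\os Z$ are admissible, as
are all members of $\Theta$. For $f\in H$ put
\begin{align*}
Sf(x)&=\sup\{Ef(x+\xi/\sqrt n):\xi\in\Theta\},\\
Tf(x)&=\max\{Ef(x+\xi/\sqrt n):\xi=\us Z\text{ or }\xi=\os Z\},\\
Rf(x)&=\sup\{Ef(x+\xi/\sqrt n):\xi\text{ admissible}\},\\
Jf(x)&=Ef(x+\eps Z).
\end{align*}
These quantities are finite, since $E|\xi|^{\beta}\leq\os^{\beta}$ for
admissible $\xi$, and
\begin{equation}\label{close}
|Jf-f|\leq\eps^{\beta}E|Z|^{\beta}\leq\eps^{\beta}.
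\end{equation}
Translations, averages, and finite-valued suprema preserve $H$, so all
four operators map $H$ into itself. They are monotone and commute with
adding a constant. By definition, $v_{n}(0,0)=S^{n}\phi(0)$.

\begin{lemma}\label{taylor}
If $f\in H$, $g=Jf$, and $\xi$ is admissible, then for all $x\in\bR$
$$
\Big|Eg(x+\xi/\sqrt n)-g(x)-\frac{E\xi^{2}}{2n}\,g''(x)\Big|
\leq\frac{\eps^{\beta}}{n}.
$$
\end{lemma}

\begin{proof}
Differentiating the Gaussian density twice, we find
$$
g''(x)=\eps^{-2}E\big[(Z^{2}-1)f(x+\eps Z)\big].
$$
As $E|Z^{2}-1|\leq2$, this gives
$|g''(x+y)-g''(x)|\leq2\eps^{-2}|y|^{\beta}$. By Taylor's formula,
$$
|g(x+y)-g(x)-yg'(x)-y^{2}g''(x)/2|\leq\eps^{-2}|y|^{2+\beta}.
$$
Substitute $y=\xi/\sqrt n$, take expectations, and use \eqref{adm} and
\eqref{eps}.
\end{proof}

\begin{lemma}\label{compare}
For $Q=S$ and for $Q=T$,
$$
R^{n}\phi-4\eps^{\beta}\leq Q^{n}\phi\leq R^{n}\phi .
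$$
\end{lemma}

\begin{proof}
The right inequality follows from $Q\leq R$ and monotonicity.

For the left one, let $f\in H$. Given $c\in\bR$, the supremum of
$cE\xi^{2}$ equals $\max(c\us^{2},c\os^{2})$ over each of the three
families defining $S$, $T$, and $R$. Taking $c=(Jf)''(x)/(2n)$, we see
from Lemma \ref{taylor} that $RJf(x)$ and $QJf(x)$ are within
$\eps^{\beta}/n$ of the same number. Also, for each $\xi$ in the family
defining $Q$, Fubini's theorem gives
$$
E(Jf)(x+\xi/\sqrt n)
=\int_{\bR}Ef(x+\eps z+\xi/\sqrt n)\,P(Z\in dz)\leq JQf(x).
$$
Therefore
$$
RJf\leq QJf+2\eps^{\beta}/n\leq JQf+2\eps^{\beta}/n .
$$
Using this with $f=\phi,Q\phi,Q^{2}\phi,\dots$, we get by induction
$R^{k}J\phi\leq JQ^{k}\phi+2k\eps^{\beta}/n$. The case $k=n$ and two
applications of \eqref{close} yield
\[
R^{n}\phi\leq R^{n}J\phi+\eps^{\beta}
\leq JQ^{n}\phi+3\eps^{\beta}\leq Q^{n}\phi+4\eps^{\beta}.\qedhere
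\]
\end{proof}

\section{Proof of Theorem \protect\ref{main}}\label{proof}

It is enough to check that
\begin{equation}\label{between}
T^{n}\phi(0)\leq v(0,0)\leq R^{n}\phi(0).
\end{equation}
Indeed, Lemma \ref{compare} then places both $v(0,0)$ and
$v_{n}(0,0)=S^{n}\phi(0)$ in the interval
$[R^{n}\phi(0)-4\eps^{\beta},R^{n}\phi(0)]$. Its length is
$$
4\eps^{\beta}=4(3M_{\beta})^{\beta/(2+\beta)}n^{-\beta^{2}/(4+2\beta)},
$$
and $4\cdot3^{\beta/(2+\beta)}\leq4\cdot3^{1/3}<6$.

For $\sigma\in\Sigma$ write $x_{k}=\int_{0}^{k/n}\sigma_{s}\,dw_{s}$, and
let $E_{k}$ denote conditional expectation given $\cF_{k/n}$.

\smallskip
{\em Step 1. The upper bound in \eqref{between}.}
Take $\sigma\in\Sigma$ and $k<n$, and set
$y_{t}=\int_{k/n}^{k/n+t}\sigma_{s}\,dw_{s}$ for $0\leq t\leq1/n$. Then
$E_{k}y_{t}=0$ and $\us^{2}t\leq E_{k}y_{t}^{2}\leq\os^{2}t$. By It\^o's
formula, localization, and Fatou's lemma,
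$$
E_{k}y_{t}^{4}\leq6\os^{2}\int_{0}^{t}E_{k}y_{s}^{2}\,ds
\leq3\os^{4}t^{2}.
$$
In view of \eqref{four}, the regular conditional law of
$\sqrt n\,y_{1/n}=\sqrt n(x_{k+1}-x_{k})$ given $\cF_{k/n}$ is almost
surely admissible. Since $x_{k}$ is $\cF_{k/n}$-measurable, it follows
that $E_{k}f(x_{k+1})\leq Rf(x_{k})$ for $f\in H$. Hence
$$
E\phi(x_{n})\leq E(R\phi)(x_{n-1})\leq\dots\leq R^{n}\phi(0),
$$
and it remains to take the supremum over $\sigma$.

\smallskip
{\em Step 2. The lower bound in \eqref{between}.}
Put $f_{k}=T^{n-k}\phi$. For $k<n$ let $a_{k}(x)=\os$ on the closed set
of those $x$ for which $Ef_{k+1}(x+\os Z/\sqrt n)=f_{k}(x)$, and let
$a_{k}(x)=\us$ elsewhere. Since $f_{k}=Tf_{k+1}$,
$$
Ef_{k+1}\big(x+a_{k}(x)Z/\sqrt n\big)=f_{k}(x),\qquad x\in\bR .
$$
Starting from $x_{0}=0$, define successively $\sigma_{s}=a_{k}(x_{k})$
for $k/n\leq s<(k+1)/n$, and set $\sigma_{1}=\os$. Then
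$\sigma\in\Sigma$. The increment $w_{(k+1)/n}-w_{k/n}$ is independent of
$\cF_{k/n}$ and has the law of $Z/\sqrt n$, so
$E_{k}f_{k+1}(x_{k+1})=f_{k}(x_{k})$. Consequently
$$
v(0,0)\geq E\phi(x_{n})=f_{0}(0)=T^{n}\phi(0),
$$
which completes the proof of \eqref{between} and of Theorem \ref{main}.
\qed

\section{A better rate of convergence}\label{better}

The same comparison leads to \cite[Theorem 4.1]{Kr20}, again with an
explicit constant.

\begin{theorem}\label{second}
Suppose that $\beta=1$, that $K:=\sup_{\xi\in\Theta}E\xi^{4}<\infty$, and
that $E\xi^{3}=0$ for every $\xi\in\Theta$. Then for every $n\geq1$
$$
|v(0,0)-v_{n}(0,0)|\leq5K^{1/4}n^{-1/4}.
$$
\end{theorem}

\begin{proof}
We may assume that $K>0$. Replace \eqref{eps} by $\eps^{4}=K/n$, and the
last condition in \eqref{adm} by $E\xi^{3}=0$, $E\xi^{4}\leq3K$. Since
$\os^{4}\leq K$, the variables $\us Z$, $\os Z$ and the members of
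$\Theta$ remain admissible. For $f\in H$ and $g=Jf$ we have
$$
g'''(x)=\eps^{-3}E\big[(Z^{3}-3Z)f(x+\eps Z)\big],
\qquad E(Z^{3}-3Z)^{2}=6,
$$
so that $|g^{(4)}|\leq\sqrt6\,\eps^{-3}$. Taylor's formula now bounds the
expression in Lemma \ref{taylor} by
$3K\sqrt6\,\eps^{-3}n^{-2}/24\leq\eps/n$. Lemma \ref{compare} therefore
holds with its proof unchanged, and $|S^{n}\phi-T^{n}\phi|\leq4\eps$.
Step 2 still gives $T^{n}\phi(0)\leq v(0,0)$. As $\os/\sqrt n\leq\eps$,
it remains to show that
\begin{equation}\label{clock}
v(0,0)\leq T^{n}\phi(0)+\os/\sqrt n .
\end{equation}
This takes the place of Step 1, which is no longer available because a
stochastic integral may have a nonzero third moment.

Take $\sigma\in\Sigma$, extend it by $\sigma_{s}=1$ for $s>1$, and put
$A_{t}=\int_{0}^{t}\sigma_{s}^{2}\,ds$. By the Dambis--Dubins--Schwarz
theorem \cite[Chapter V, \S1]{RY}, applied in the filtration
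$(\cF_{t+})$, there is a Wiener process $B$ relative to a filtration
$(\cG_{s})$ such that every $A_{t}$ is a $(\cG_{s})$-stopping time and
$\int_{0}^{t}\sigma_{s}\,dw_{s}=B_{A_{t}}$. Let $\tau_{0}=0$ and
$$
\tau_{k+1}=
\begin{cases}
\tau_{k}+\os^{2}/n&\text{if }\tau_{k}<A_{k/n},\\
\tau_{k}+\us^{2}/n&\text{otherwise}.
\end{cases}
$$
By induction, $\tau_{k}$ is a stopping time and $\tau_{k+1}$ is
$\cG_{\tau_{k}}$-measurable. The strong Markov property gives
$Ef(B_{\tau_{k+1}})\leq E(Tf)(B_{\tau_{k}})$ for $f\in H$, whence
$E\phi(B_{\tau_{n}})\leq T^{n}\phi(0)$.

The next increment of $\tau_{k}-A_{k/n}$ lies in $[0,\os^{2}/n]$ when
this difference is negative, and in $[-\os^{2}/n,0]$ otherwise. Thus
$|\tau_{k}-A_{k/n}|\leq\os^{2}/n$ for all $k\leq n$, and
$$
E|B_{\tau_{n}}-B_{A_{1}}|^{2}=E|\tau_{n}-A_{1}|\leq\os^{2}/n .
$$
Since $\phi$ is $1$-Lipschitz,
$E\phi(B_{A_{1}})\leq T^{n}\phi(0)+\os/\sqrt n$, which implies
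\eqref{clock}.
\end{proof}

\begin{remark}
Neither exponent can be improved if the constant is to depend only on
$\beta$ and the moment bound. As in the conjecture that closes the June
2018 version of \cite{Kr20}, we use a three-point law depending on $n$.
Let $p=2+\beta$ for Theorem \ref{main}, and let $p=4$, $\beta=1$ for
Theorem \ref{second}. Take $\Theta=\{\xi\}$, where $\xi$ equals each of
$\pm n^{1/p}$ with probability $1/(2n)$ and is zero otherwise. Then
$E|\xi|^{p}=1$ and $\us=\os=a:=n^{1/p-1/2}$, while $\xi/\sqrt n\in a\bZ$.
For $\phi(x)=\dist(x,a\bZ)^{\beta}$ we get
$$
v_{n}(0,0)=0,\qquad v(0,0)=a^{\beta}E\dist(Z,\bZ)^{\beta},
$$
and $a^{\beta}$ equals $n^{-\beta^{2}/(4+2\beta)}$ in the first case and
$n^{-1/4}$ in the second. The example does not address the best rate for
fixed $\Theta$ and $\phi$.
\end{remark}

\end{document}
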